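\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\vol}{vol}

\title{Personalized PageRank and Local Clustering below the Volume Bound:\\ Tight Query Complexities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{Personalized PageRank (PPR)} value $\pi(s,t)$ is the probability that a random walk from $s$, stopped with probability $\alpha$ at each step, ends at $t$. Local graph clustering relies on estimating $\pi(s,t)/d_t$ for all nodes $t$ of an undirected graph up to an additive error $\eps$, where $d_t$ is the degree of $t$. Let $h=\sum_t\pi(s,t)/d_t\le1$. The best known running times for this task are $\tO(\sqrt h/(\alpha\eps))$, which uses degree-sorted adjacency lists, and $\eps^{-1-o(1)}$. The known lower bound in terms of $h$ is the output size $\Omega(h/\eps)$. We show that with degree-sorted lists, for every $\alpha\le1/2$ and all sufficiently small $\eps$, the query complexity is
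\[
\widetilde\Theta\left(\frac1\eps\,\min\left\{1,\ \sqrt{\alpha h}+\frac h\alpha\right\}\right).
\]
Our algorithm achieves $\tO((\sqrt{\alpha h}+h/\alpha)/\eps)$ in running time as well. The complexity is not monotone in $\alpha$: longer walks make the problem easier until $\alpha=h^{1/3}$.

We also show that local clustering need not read most edges of the cluster. Given a typical seed in a set of $k$ nodes with conductance $\phi$, we find a set with the usual Cheeger-type guarantee using $\tO(k/\sqrt\phi)$ queries to unsorted lists, however large the volume of the set is. A matching lower bound shows that the query complexity is the smaller of $k/\sqrt\phi$ and the volume, up to logarithmic factors.
\end{abstract}

\section{Introduction}

Personalized PageRank is the main tool for finding a sparse cut near a given node without reading the whole graph. The method of Andersen, Chung, and Lang~\cite{ACL} approximates the degree-normalized PPR vector within $\eps$ and examines its level sets. It explores a region of \emph{volume} (total degree) $O(1/\eps)$ and reads every edge there. Recent work has brought the running time down to almost this volume~\cite{LXYZ}.

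The answer, however, is a list of nodes, which can be much shorter than the list of their edges. This paper determines how many of those edges an algorithm must read, both for the PPR vector and for the cluster.

\subsection{Problem Formulation}

Let $G=(V,E)$ be a simple undirected graph with $n$ nodes, $m$ edges, and no isolated nodes. Fix $\alpha\in(0,1/2]$, which is \emph{not} treated as a constant. A walk from $s$ stops with probability $\alpha$ before each step and otherwise moves to a uniformly random neighbor. The probability that it stops at $t$ is $\pi(s,t)$. We use the problem name of Wei, Wen, and Yang~\cite{WWY}.

\begin{definition}[SSPPR-D query]
Given $s$, $\alpha$, and $\eps\in(0,1)$, return a sparse vector $\hat x$ with $|\hat x_t-\pi(s,t)/d_t|\le\eps$ for all $t\in V$.
\end{definition}

As in~\cite{WWY}, an instance is measured by
\[
h=h(G,s)=\sum_{t\in V}\frac{\pi(s,t)}{d_t}.
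\]
At most $h/\eps$ nodes need a nonzero estimate, and $h=1/d$ on $d$-regular graphs.

For $S\subseteq V$, let $\vol(S)=\sum_{v\in S}d_v$, let $\partial S$ be the set of edges leaving $S$, and let $\Phi(S)=|\partial S|/\vol(S)$. This is the conductance of $S$ when $S$ has at most half of the total volume.

\begin{definition}[Local clustering]\label{def:cluster}
The input is a seed $s$ and parameters $k,U,\phi$. An algorithm achieves conductance $\psi$ if the following holds for every $S$ with $|S|\le k$, $U/2\le\vol(S)\le U$, and $\Phi(S)\le\phi$. For a set of seeds carrying at least half of $\vol(S)$, with probability at least $1/2$ it returns a nonempty set $T$ with
\[
\Phi(T)\le\psi,\qquad\vol(T)=O(U),\qquad\vol(T\cap S)\ge\vol(T)/2.
\]
\end{definition}

In the \emph{plain model}, an algorithm may ask for the degree or the $i$-th neighbor of a node it has seen, and it outputs only nodes it has seen. In the \emph{sorted model}, each adjacency list is also sorted by degree, with ties ordered arbitrarily. This is the linear-time preprocessing assumed in~\cite{RBS,WWY}. Arithmetic operations and samples from standard distributions take unit time. The notation $\tO$ hides factors polylogarithmic in $n$ and $1/\eps$, and ``w.h.p.'' means with probability at least $1-1/n$.

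\subsection{Prior Complexity Bounds}

\paragraph{Lower Bounds.}
The output of an SSPPR-D query can have size $\Omega(h/\eps)$~\cite{WWY}. A star gives $\Omega(1/\eps)$, but it has $h=\Theta(1)$ and so says nothing about smaller $h$.

\paragraph{Upper Bounds.}
\begin{itemize}
\item Local push~\cite{ACL} takes $O(1/(\alpha\eps))$ time and $O(1/\eps)$ queries.
\item Active-set and accelerated methods take $\tO(1/\eps^2)$ time~\cite{WY} and $\tO(1/(\sqrt\alpha\,\eps))$ time~\cite{CWY,Zhou}, up to factors polylogarithmic in $1/\alpha$. Li, Xu, Yang, and Zhou~\cite{LXYZ} obtain $\eps^{-1-o(1)}$ expected work in a model where exact diagonally dominant solves are charged nearly linear cost.
\item In the sorted model, Wei, Wen, and Yang~\cite{WWY} obtain $\tO(\sqrt h/\eps)$ time for constant $\alpha$, and they remark that the dependence on $1/\alpha$ is linear.
\end{itemize}
For local clustering with $\psi=O(\sqrt{\phi\log U})$, the best bounds are $\tO(U)$ queries~\cite{ACL} and $U^{1+o(1)}$ work~\cite{LXYZ}.

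\subsection{Motivations}

Wei, Wen, and Yang studied the SSPPR-D query in the hope of speeding up local clustering, and they left a gap between $h/\eps$ and $\sqrt h/\eps$. Clustering uses $\alpha=\Theta(\phi)$, so the dependence on $\alpha$ matters as much as this gap. Their bound stops improving on $1/\eps$ as soon as $\alpha\le\sqrt h$. We therefore ask two questions. What is the complexity of the query as a joint function of $\eps$, $h$, and $\alpha$? And what is the cost of finding a cluster, if it need not be the volume?

\subsection{Our Results}

\paragraph{Tight Bounds for the SSPPR-D Query.}
In the sorted model, our algorithm is correct w.h.p.\ and takes expected time
\[
\tO\left(\frac{\sqrt{\alpha h}+h/\alpha}{\eps}\right)
\]
without knowing $h$ (Theorems~\ref{thm:correct} and~\ref{thm:time}). We also prove that $\Omega(\eps^{-1}\min\{1,\sqrt{\alpha h}+h/\alpha\})$ queries are necessary in the worst case over instances with parameter at most $h$, whenever $\eps\le ch^4$ for an absolute constant $c>0$ (Theorem~\ref{thm:lower}).

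For $\alpha\ge h$, our running time is thus optimal up to logarithmic factors. For $\alpha<h$, local push already has optimal query complexity. Table~\ref{tab} shows the comparison. In particular, the bound of~\cite{WWY} is optimal for constant $\alpha$. For $\alpha=\sqrt h$, ours is smaller than all earlier bounds by a factor of about $h^{-1/2}$, which is $\sqrt d$ on $d$-regular graphs.

\begin{table}[h]
\centering
\caption{Query complexity of the SSPPR-D query in the sorted model, multiplied by $\eps$. Logarithmic factors are omitted.}\label{tab}
\begin{tabular}{llcccc}
\toprule
& General $\alpha$ & $\alpha=\Theta(1)$ & $\alpha=h^{1/3}$ & $\alpha=h^{1/2}$ & $\alpha\le h$\\
\midrule
Best earlier upper bound & $\min\{1,\sqrt h/\alpha\}$ & $h^{1/2}$ & $h^{1/6}$ & $1$ & $1$\\
Earlier lower bound & $h$ & $h$ & $h$ & $h$ & $h$\\
This paper (tight) & $\min\{1,\sqrt{\alpha h}+h/\alpha\}$ & $h^{1/2}$ & $h^{2/3}$ & $h^{1/2}$ & $1$\\
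\bottomrule
\end{tabular}
\end{table}

\paragraph{Remark.}
If $s$ is drawn in proportion to its degree, then $\E h=n/(2m)$. By concavity, our average running time is $\tO((\sqrt{\alpha n/m}+n/(\alpha m))/\eps)$.

\paragraph{Tight Bounds for Local Clustering.}
In the plain model, we achieve $\psi=O(\sqrt{\phi\log U})$ with $\tO(k/\sqrt\phi)$ queries whenever this is less than $U$ (Theorem~\ref{thm:cluster}). The algorithm calls an arbitrary SSPPR-D solver once. It takes $\tO(k/\phi)$ time with the solver of~\cite{CWY}. With the solver of~\cite{LXYZ}, and in their cost model, it takes $(k/\sqrt\phi)^{1+o(1)}\operatorname{polylog}n$ work. Conversely, achieving conductance $\psi$ needs $\Omega(\min\{U,k/\psi\})$ queries (Theorem~\ref{thm:clusterlower}). To our knowledge, these are the first bounds for local clustering with this guarantee that are sublinear in the volume.

\paragraph{Paper Organization.}
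Sections~\ref{sec:related} and~\ref{sec:tools} give related work and tools. Sections~\ref{sec:alg} and~\ref{sec:analysis} present and analyze the SSPPR-D algorithm. Section~\ref{sec:lower} proves the lower bound, and Section~\ref{sec:cluster} treats local clustering. The appendix proves the inequalities of Section~\ref{sec:tools}.

\section{Other Related Work}\label{sec:related}

For constant $\alpha$ and constant relative error, tight bounds for PPR estimation are known on directed~\cite{BJTWY} and undirected~\cite{BJ} graphs. Jiang et al.~\cite{JLLX} prove lower bounds for single-source queries with relative error and with unnormalized absolute error. We do not study the latter guarantee. Degree-preserving edge swaps, which we use in Section~\ref{sec:lower}, are the standard device in this line of work~\cite{WWWY,BJTWY,BJ}.

Sampling neighbors from sorted lists at degree-dependent rates comes from Randomized Backward Search~\cite{RBS}. Starting with rough estimates that set the later sampling rates follows~\cite{WWY}. Computing one accurate residual and then running cheap stochastic iterations is the variance-reduction scheme of~\cite{JZ,SWWY}.

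Local clustering originates with Spielman and Teng~\cite{ST13}. Edge sampling for cuts goes back to Karger~\cite{Karger}. Lee~\cite{Lee} and Agarwal et al.~\cite{AKLP} build global sparsifiers with additive error $\delta|T|$ in sublinear time. Section~\ref{sec:cluster} uses the same kind of error, but its sampled graph is explored locally and is never built in full.

\section{Notations and Tools}\label{sec:tools}

\subsection{Notations}

Put $g_t(v)=\pi(t,v)/d_v$ and $x=g_s$, so that $h=\sum_vx_v$. Let $D$ be the degree matrix and define the symmetric matrix $M$ by
\[
(Mf)_u=\alpha d_uf_u+(1-\alpha)\sum_{v\sim u}(f_u-f_v).
\]
We use the standard identities
\begin{equation}\label{eq:basic}
Mg_t=\alpha e_t,\qquad g_t(v)=g_v(t),\qquad\sum_vd_vg_t(v)=1.
\end{equation}
The first gives $\sum_{v\sim u}x_v\le2d_ux_u$.

For $A\subseteq V$, let $M_A$ be the principal submatrix on $A$. Vectors on $A$ are extended by zero. Put $g_t^A=\alpha M_A^{-1}(e_t|_A)$ and $x^A=g_s^A$. The maximum principle gives
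\begin{equation}\label{eq:max}
0\le g_t^A\le g_t\le g_t^A+\max_{v\notin A}g_t(v).
\end{equation}

For an edge $e=uv$ with a fixed orientation, write $\nabla_ef=f_u-f_v$ and $\bar f_e=\max\{f_u,f_v\}$. Let $w_e=w_{uv}$ be the largest power of two not exceeding $\min\{d_u,d_v\}$, and let $\nu_u=\sum_{v\sim u}1/w_{uv}$. Then $1\le\nu_u\le2+2\sum_{v\sim u}1/d_v$, and hence
\begin{equation}\label{eq:cost}
\sum_u\nu_ux_u\le2h+2\sum_v\frac1{d_v}\sum_{u\sim v}x_u\le6h.
\end{equation}
The sorted list of $u$ splits into $O(\log n)$ blocks on which $w_{uv}$ is constant. Binary search finds these blocks, and thus $\nu_u$, in $O(\log^2n)$ time.

\subsection{Energy Inequalities}

The first three lemmas bound how much PPR vectors and walk distributions vary across edges. Their proofs use the standard logarithmic test functions and entropy dissipation.

\begin{lemma}\label{lem:energy}
For $f=g_t^A$ and $\tau>0$, we have $\displaystyle\sum_e\frac{(\nabla_ef)^2}{\bar f_e+\tau}\le2\alpha\ln(1+1/\tau)$.
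\end{lemma}

\begin{lemma}\label{lem:weighted}
Let $\lambda=1+4\ln(1+n)$. For every $t$,
\[
\sum_ux_u\Big[(1-\alpha)\sum_{v\sim u}w_{uv}\big(g_t(v)-g_t(u)\big)^2+\alpha\big(\one_{u=t}-d_ug_t(u)\big)^2\Big]\le\alpha\lambda x_t.
\]
\end{lemma}

\begin{lemma}\label{lem:heat}
Let $W=I-\frac12D_A^{-1}M_A$, let $t\in A$, and let $q_i=W^ie_t/d_t$. Then
\[
\sum_{i\ge0}\sum_ew_e(\nabla_eq_i)^2\le8\ln(1+n).
\]
\end{lemma}

The last lemma concerns $d_ug_t(u)/\alpha$, the expected number of visits to $u$ by a walk from $t$.

\begin{lemma}\label{lem:visits}
For every $t$, we have $\displaystyle\sum_u\Big(\frac{d_ug_t(u)}\alpha\Big)^2\min\Big\{1,\frac{\alpha^2d_u}{\nu_u}\Big\}=O(\log^2n)$.
\end{lemma}

\section{Our Algorithm for the SSPPR-D Query}\label{sec:alg}

\subsection{High-Level Ideas}

A randomized push that creates or destroys mass at $u$ changes the estimate at $t$ in proportion to $g_t(u)$. These errors build up over $1/\alpha$ steps. We only ever \emph{move} mass between neighbors. The error is then proportional to $\nabla_eg_t$, and the energy inequalities say that such differences are small in total. This gives a rough estimate $y$ of $x$, with error about $\sqrt{\eps x_v}$ at $v$, in time $\tO(h/(\alpha\eps))$.

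To reduce the error to $\eps$, we estimate the residual $\alpha e_s-My$ by sampling edges at $\Lambda$ times a base rate. This costs about $\Lambda h/\eps$. The sampling error at an edge is proportional to $\nabla_ey$, so it is harmful mainly at nodes where $y$ varies strongly. By Lemma~\ref{lem:energy}, these nodes have total degree about $\alpha/(\Lambda\eps)$, and we read all their edges. Balancing the two costs gives $\sqrt{\alpha h}/\eps$. Finally, $\tO(1/\alpha)$ iterations at the base rate turn the residual into a correction of $y$.

\subsection{Techniques}

\paragraph{Packet Push.}
The procedure $\texttt{PacketPush}(\theta)$ starts with $r=e_s$ and $y=0$. While some node $u$ has $r_u\ge\theta d_u$, it performs one random step at $u$. With $Z_u=\alpha+(1-\alpha)\nu_u$, the step is one of the following.
\begin{itemize}
\item With probability $\alpha/Z_u$, subtract $\theta d_u$ from $r_u$ and add $\theta$ to $y_u$.
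\item For each $v\sim u$, with probability $(1-\alpha)/(w_{uv}Z_u)$, move $\theta w_{uv}$ from $r_u$ to $r_v$.
\end{itemize}
It then returns $y$. The blocks of the sorted list let us perform a step in $\tO(1)$ time.

\paragraph{Edge Sampling.}
Suppose $y$ is supported on $A$ and $y\ge\rho$ on $A$. Let $E_A$ be the set of edges with an endpoint in $A$, and let $\hat h=\sum_{u\in A}\nu_uy_u$. For $\Lambda\ge1$, the procedure $\texttt{Sample}(\Lambda)$ keeps each $e\in E_A$ independently with probability
\[
p_e=\min\Big\{1,\frac{\Lambda\bar y_e}{\rho w_e}\Big\}.
\]
To implement it, each $u\in A$ selects its edges $uv$ with probability $\min\{1,\Lambda y_u/(\rho w_{uv})\}$, using geometric skips within each block. A selected edge is kept if $u$ is its endpoint with the larger $y$-value, with ties broken by identifier. Since $|A|\le\hat h/\rho$, the expected time is $\tO(\Lambda\hat h/\rho)$.

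Let $\widehat M$ be $M_A$ with each kept edge given weight $1/p_e$ and the other edges given weight zero. The term $\alpha D$ is unchanged. For fixed vectors $f,z$ on $A$, the variable $f^\top(M_A-\widehat M)z$ has mean zero, and
\begin{equation}\label{eq:var}
\E\Big[\big(f^\top(M_A-\widehat M)z\big)^2\Big]\le\frac\rho\Lambda\sum_{e\in E_A:\,p_e<1}\frac{w_e}{\bar y_e}(\nabla_ef)^2(\nabla_ez)^2.
\end{equation}
This remains true if some of the probabilities $p_e$ are raised to $1$.

\paragraph{Local Energy.}
For $u\in A$, let $F_u=\sum_{e\ni u}(\nabla_ey)^2/\bar y_e$. A sample gives an unbiased estimate $\widehat F_u$, namely the sum over kept edges with each term divided by $p_e$.

\subsection{Main Algorithm}\label{sec:main}

Since $x_v=\pi(v,s)/d_s\le1/d_s$, we return zero if $\eps\ge1/d_s$. Otherwise, set
\[
K=K_0\ln n,\qquad\rho=\frac\eps{K_1\ln n},\qquad J=\Big\lceil\frac2\alpha\ln\frac1\rho\Big\rceil,
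\]
where $K_0$ and $K_1$ are sufficiently large absolute constants.

\begin{description}
\item[Phase I.] Let $y$ be the coordinatewise median of $\Theta(\log n)$ independent runs of $\texttt{PacketPush}(\rho/(256\lambda))$. Put $A=\{v:y_v\ge\rho\}$ and reset $y$ to zero outside $A$. If $A$ is empty, return zero.

\item[Phase II.] Put $\Lambda=1/\alpha+\sqrt{\alpha/\hat h}$. Compute the estimates $\widehat F_u$ from one call to $\texttt{Sample}(K)$. Call $u\in A$ \emph{heavy} if
\[
\widehat F_u\ge100\Lambda\rho d_u\qquad\text{or}\qquad\nu_uy_u\ge\alpha\rho d_u,
\]
and \emph{light} otherwise. Read all edges of the heavy nodes.

\item[Phase III.] Repeat the following independently $\Theta(\log n)$ times, and return the coordinatewise median of the results.
\begin{enumerate}
\item Obtain $\widehat M$ from $\texttt{Sample}(\Lambda)$, with $p_e$ raised to $1$ on all edges of heavy nodes. Put $b=\alpha e_s|_A-\widehat My$ and $z_0=0$.
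\item For $j=0,\dots,J-1$, obtain $\widehat M_j$ from a fresh call to $\texttt{Sample}(K)$, and put
\[
z_{j+1}=z_j+\tfrac12D_A^{-1}(b-\widehat M_jz_j).
\]
\item The result is $y+z_J$.
\end{enumerate}
\end{description}

\section{Analyses for the SSPPR-D Query}\label{sec:analysis}

\begin{lemma}\label{lem:push}
$\emph{\texttt{PacketPush}}(\theta)$ takes at most $6h/(\alpha\theta)$ steps in expectation. For each $t$, with probability at least $3/4$, it returns $y$ with $|y_t-x_t|\le\theta+2\sqrt{\lambda\theta x_t}$.
\end{lemma}

\begin{proof}
Throughout the procedure, $r\ge0$ and $\sum_v(r_v+d_vy_v)=1$. So there are at most $1/\theta$ steps of the first kind, and the procedure ends almost surely.

Fix $t$, write $g=g_t$, and put $Y=y_t+\sum_vr_vg(v)$. Initially $Y=x_t$. The expected change of $Y$ in a step at $u$ is
\[
\frac\theta{Z_u}\Big[\alpha\big(\one_{u=t}-d_ug(u)\big)+(1-\alpha)\sum_{v\sim u}\big(g(v)-g(u)\big)\Big]=0
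\]
by~\eqref{eq:basic}. Thus $Y$ is a bounded martingale. At termination, $0\le Y-y_t\le\theta\sum_vd_vg(v)=\theta$. In particular, $\E y_t\le x_t$ for every $t$.

Let $N_u$ be the number of steps at $u$. Since $\E y_u=\alpha\theta\E N_u/Z_u$, we have $\E N_u\le Z_ux_u/(\alpha\theta)$. The bound on the number of steps follows from $Z_u\le\nu_u$ and~\eqref{eq:cost}.

The conditional variance of a step at $u$ is $\theta^2/Z_u$ times the bracket in Lemma~\ref{lem:weighted}. Summing over steps gives $\Var Y\le\lambda\theta x_t$ at termination. Chebyshev's inequality finishes the proof.
\end{proof}

With probability at least $1-n^{-4}$, the medians in Phase~I therefore satisfy, before the reset,
\begin{equation}\label{eq:rough}
|y_v-x_v|\le\tfrac14\sqrt{\rho(x_v+\rho)}\le\tfrac18(x_v+2\rho)\qquad\text{for all }v.
\end{equation}
We condition on this event and regard $y$ and $A$ as fixed. After the reset, \eqref{eq:rough} gives
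\begin{equation}\label{eq:compare}
y_v/2\le x_v\le2y_v\quad(v\in A),\qquad x_v\le2\rho\quad(v\notin A).
\end{equation}
Hence $\hat h\le12h$ by~\eqref{eq:cost}, and $0\le x-x^A\le2\rho$ by~\eqref{eq:max}. For $e\in E_A$ we have $\bar y_e\ge\rho$, so each endpoint $v$ of $e$ satisfies
\begin{equation}\label{eq:edge}
(x_v-y_v)^2\le4\rho\bar y_e,\qquad\bar x_e+\rho\le3\bar y_e.
\end{equation}

\begin{lemma}\label{lem:heavy}
With probability at least $1-n^{-4}$, the heavy nodes have total degree at most
\[
\frac{\alpha\ln(1+1/\rho)}{\Lambda\rho}+\frac{\hat h}{\alpha\rho},
\]
and every light node $u$ satisfies $F_u\le202\Lambda\rho d_u\min\{1,\alpha^2d_u/\nu_u\}$.
\end{lemma}

\begin{proof}
Each random term of $\widehat F_u$ is at most $\bar y_e/p_e\le\rho d_u/K$. By Bernstein's inequality and a union bound, with the stated probability $|\widehat F_u-F_u|\le F_u/2+\rho d_u$ for all $u\in A$.

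For light $u$, this gives $F_u\le202\Lambda\rho d_u$. Also, by~\eqref{eq:compare},
\[
F_u\le\sum_{v\sim u}(y_u+y_v)\le d_uy_u+2\sum_{v\sim u}x_v\le9d_uy_u.
\]
Since $y_u<\alpha\rho d_u/\nu_u$ and $\Lambda\ge1/\alpha$, this is at most $9\Lambda\rho d_u\cdot\alpha^2d_u/\nu_u$.

Nodes that are heavy by the second condition have total degree at most $\hat h/(\alpha\rho)$. A node that is heavy by the first condition has $F_u\ge66\Lambda\rho d_u$. Put $F_u^*=\sum_{e\ni u}(\nabla_ex)^2/(\bar x_e+\rho)$. By~\eqref{eq:edge}, $(\nabla_ey)^2\le2(\nabla_ex)^2+32\rho\bar y_e$, and so $F_u\le6F_u^*+32\rho d_u$. Such a node therefore has $d_u\le F_u^*/(5\Lambda\rho)$. Lemma~\ref{lem:energy} with $A=V$ gives $\sum_uF_u^*\le4\alpha\ln(1+1/\rho)$.
\end{proof}

We also condition on this event, and fix the set of heavy nodes.

\subsection*{Correctness Analysis}

Consider one repetition of Phase~III. For a random vector $z$ on $A$, let $\|z\|=\max_{v\in A}(\E z_v^2)^{1/2}$. The exact correction for the sampled residual is
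\[
z^*=M_A^{-1}b=(x^A-y)+\zeta,\qquad\text{where}\quad\zeta=M_A^{-1}(M_A-\widehat M)y.
\]

\begin{lemma}\label{lem:residual}
$\|\zeta\|=O(\rho\log n)$.
\end{lemma}

\begin{proof}
Fix $t\in A$ and apply~\eqref{eq:var} with $f=g_t^A/\alpha$ and $z=y$. Charge each edge with $p_e<1$ and $\nabla_ef\ne0$ to its endpoint $u$ with the larger value of $f$. This endpoint lies in $A$ and is light. Moreover, $w_e\le d_u$, and $|\nabla_ef|\le g_t(u)/\alpha$ by~\eqref{eq:max}. Therefore
\[
\E\zeta_t^2\le\frac\rho\Lambda\sum_{u\text{ light}}\frac{g_t(u)^2}{\alpha^2}\,d_uF_u
=\rho^2\sum_{u\text{ light}}\Big(\frac{d_ug_t(u)}\alpha\Big)^2\frac{F_u}{\Lambda\rho d_u}.
\]
Lemmas~\ref{lem:heavy} and~\ref{lem:visits} bound this by $O(\rho^2\log^2n)$.
\end{proof}

\begin{lemma}\label{lem:iterate}
$\|z_J-z^*\|=O(\rho\log n)$.
\end{lemma}

\begin{proof}
Let $W=I-\frac12D_A^{-1}M_A$. It is nonnegative with row sums at most $1-\alpha/2$, so $\|Wz\|\le(1-\alpha/2)\|z\|$ by Minkowski's inequality. Unrolling the iteration gives
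\[
z_j=(I-W^j)z^*+\xi_j,\qquad\xi_j=\frac12\sum_{i<j}W^{j-1-i}D_A^{-1}(M_A-\widehat M_i)z_i.
\]

We first bound $(I-W^j)z^*$. By~\eqref{eq:rough} and~\eqref{eq:compare}, $|x^A-y|\le3\sqrt{\rho y}\le5\sqrt{\rho x}$ on $A$. Equation~\eqref{eq:basic} gives $W(x|_A)\le x|_A$, so Jensen's inequality gives $W\sqrt{x|_A}\le\sqrt{x|_A}$. Hence $|W^j(x^A-y)|\le5\sqrt{\rho x}\le8\sqrt{\rho y}$ on $A$ for every $j$. Together with Lemma~\ref{lem:residual} and $y\ge\rho$, this gives a number $\beta=O(\log^2n)$ such that
\[
\E\big[((I-W^j)z^*)_v^2\big]\le\beta\rho y_v/4\qquad\text{for all }j\text{ and }v\in A.
\]

We now show by induction on $j$ that $\|\xi_j\|^2\le\beta\rho^2/4$ and that $\E z_j(v)^2\le\beta\rho y_v$ for all $v\in A$. Both hold for $j=0$. Suppose they hold for all $i<j$. Then $\E(\nabla_ez_i)^2\le4\beta\rho\bar y_e$ for these $i$.

Fix $t\in A$ and let $q_i$ be as in Lemma~\ref{lem:heat}. Since $W^iD_A^{-1}$ is symmetric,
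\[
\xi_j(t)=\frac12\sum_{i<j}q_{j-1-i}^\top(M_A-\widehat M_i)z_i.
\]
The matrix $\widehat M_i$ is independent of all earlier samples, so the summands are martingale differences. By~\eqref{eq:var} and Lemma~\ref{lem:heat},
\[
\E\xi_j(t)^2\le\frac{\beta\rho^2}K\sum_{i<j}\sum_ew_e(\nabla_eq_i)^2\le\frac{8\beta\rho^2\ln(1+n)}K\le\frac{\beta\rho^2}4.
\]
It follows that $\E z_j(t)^2\le\beta\rho y_t/2+\beta\rho^2/2\le\beta\rho y_t$, which completes the induction.

Finally, $z_J-z^*=\xi_J-W^Jz^*$, and $\|W^Jz^*\|\le\rho\|z^*\|=O(\rho\log n)$.
\end{proof}

\begin{theorem}\label{thm:correct}
The algorithm of Section~\ref{sec:main} answers the SSPPR-D query w.h.p.
\end{theorem}

\begin{proof}
Outside $A$, the output is zero and $x_v\le2\rho\le\eps$. On $A$,
\[
y+z_J-x=(z_J-z^*)+\zeta+(x^A-x).
\]
By Lemmas~\ref{lem:residual} and~\ref{lem:iterate}, the root mean square of each coordinate is $O(\rho\log n)$. This is at most $\eps/2$ when $K_1$ is large. So each repetition has error at most $\eps$ at a given node with probability at least $3/4$. The median is then correct at all nodes with probability at least $1-n^{-4}$. The two events we conditioned on fail with total probability at most $2n^{-4}$.
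\end{proof}

\subsection*{Complexity Analysis}

\begin{theorem}\label{thm:time}
The expected running time of the algorithm is $\tO\big((\sqrt{\alpha h}+h/\alpha)/\eps\big)$.
\end{theorem}

\begin{proof}
Phase~I takes $\tO(h/(\alpha\rho))$ expected time by Lemma~\ref{lem:push}. Here $h/(\alpha\rho)\ge1$, because $h\ge\alpha/d_s$ and $\rho<1/d_s$.

On the two conditioning events, the remaining cost is that of the heavy nodes, of $\tO(1)$ calls to $\texttt{Sample}(\Lambda)$, and of $\tO(1/\alpha)$ calls to $\texttt{Sample}(K)$. In expectation it is
\[
\tO\Big(\frac\alpha{\Lambda\rho}+\frac{\Lambda\hat h}\rho+\frac{\hat h}{\alpha\rho}\Big)=\tO\Big(\frac{\sqrt{\alpha\hat h}+\hat h/\alpha}\rho\Big),
\]
and $\hat h\le12h$. If one of the events fails, Phases~II and~III still take only $\tO(n^2/\alpha)$ time. Since $h\ge1/n$, this adds $\tO(h/\alpha)$ to the expectation.
\end{proof}

Interleaving this algorithm with local push, and caching all query answers, gives $\tO(\eps^{-1}\min\{1,\sqrt{\alpha h}+h/\alpha\})$ expected queries.

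\section{Lower Bounds for the SSPPR-D Query}\label{sec:lower}

In this section, the algorithm may also know the node set, query any node, and test whether two nodes are adjacent. The lists remain sorted by degree.

\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ with the following property. Let $0<\alpha\le1/2$, $0<h_0\le1$, and $\eps\le ch_0^4$. Every algorithm that answers the SSPPR-D query with probability at least $2/3$ makes
\[
\Omega\Big(\frac1\eps\min\Big\{1,\sqrt{\alpha h_0}+\frac{h_0}\alpha\Big\}\Big)
\]
expected queries on some instance with $h(G,s)\le h_0$ and $n=\operatorname{poly}(1/\eps)$.
\end{theorem}

The theorem follows from the next two lemmas, which use its hypotheses. When $\alpha<h_0$, the first lemma suffices.

\begin{lemma}\label{lem:hidden}
$\Omega(\eps^{-1}\min\{1,h_0/\alpha\})$ expected queries are necessary.
\end{lemma}

\begin{proof}
We hide a star behind a few edges. Put
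\[
d=\lceil4/h_0\rceil,\qquad j=\lceil\alpha d\rceil,\qquad N=\lfloor1/(2000\eps d^2)\rfloor.
\]
For small $c$ we have $N\ge2d^2$.

The graph $G_0$ has $N$ disjoint cliques on $d$ nodes, and $s$ is adjacent to all $Nd$ of these nodes. It also has $Nd^2$ separate \emph{decoys}. A decoy is a copy of $K_{j,j}$ with $d-j$ leaves attached to each node.

To form $G_1$, choose $j$ distinct cliques and an edge $u_iv_i$ in each, uniformly at random. Also choose a uniformly random decoy. Let $t$ be a fixed node of its $K_{j,j}$, with neighbors $t_1,\dots,t_j$ there. Replace the edges $u_iv_i$ and $tt_i$ by $u_it$ and $v_it_i$, in the same list positions. All these nodes have degree $d$, so the lists stay sorted.

In either graph, nodes of degree at least $d$ contribute at most $1/d$ to $h$. At most $2d^2$ leaves are reachable from $s$, and each has $x_v\le1/d_s=1/(Nd)$. So $h\le2/d\le h_0$.

In $G_0$, the vector $x$ vanishes on all decoys. We claim that $x_t>2\eps$ in $G_1$. The value $x_s$ is the maximum of $x$, and the component of $s$ has volume at most $6Nd^2$. Since also $\pi(s,s)\ge\alpha$,
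\[
x_s\ge\frac{\max\{\alpha d,1/6\}}{Nd^2}.
\]
Let $a$ be the minimum of $x$ over the $d-2$ untouched nodes of a chosen clique. By~\eqref{eq:basic}, $da\ge(1-\alpha)(x_s+(d-3)a)$. Thus $a\ge x_s/(2(3+\alpha d))\ge1/(38Nd^2)$. The equation at $u_i$ then gives $x_{u_i}\ge a/4$. Eliminating the leaves from the equation at $t$ gives
\[
\big(d-(1-\alpha)^2(d-j)\big)x_t=(1-\alpha)\sum_ix_{u_i}.
\]
The coefficient on the left is at most $j+2\alpha d\le3j$. Hence $x_t\ge1/(912Nd^2)>2\eps$.

Run the algorithm on $G_0$ and $G_1$ with the same random bits. It must report $\hat x_t\le\eps$ on $G_0$ and $\hat x_t>\eps$ on $G_1$, each with probability at least $2/3$. So the runs differ with probability at least $1/3$.

A fixed query has different answers only if it concerns a chosen clique edge or the chosen decoy. This has probability at most $j/(N\binom d2)+2/(Nd^2)\le5j/(Nd^2)$. The expected number of queries on $G_0$ is therefore at least $Nd^2/(15j)=\Omega(1/(\eps(1+\alpha d)))$.
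\end{proof}

\paragraph{Remark.}
Sorting is necessary for any bound below $1/\eps$. With unsorted lists, take $j=1$ and let each decoy be a single edge. Then $t$ becomes a leaf of $u_1$, and the same proof gives $\Omega(1/\eps)$ for all $\alpha$ and $h_0$.

\begin{lemma}\label{lem:lift}
If $\alpha\ge h_0$, then $\Omega(\sqrt{\alpha h_0}/\eps)$ expected queries are necessary.
\end{lemma}

\begin{proof}
We encode the row sums of a random sign matrix in a random $2$-lift~\cite{BL}. Put
\[
d=\lceil\alpha/h_0\rceil,\qquad\Delta=100d,\qquad N=\Big\lfloor\frac\alpha{8\cdot10^6d^{5/2}\eps}\Big\rfloor,\qquad R=Nd.
\]
Since $d\le2\alpha/h_0\le1/h_0$, we have $N\ge4$ for small $c$. Let $\Sigma$ be an $R\times R$ block-diagonal matrix with $N$ blocks of size $d\times d$, filled with independent uniform signs.

Take nodes $s^\pm$, $u_b^\pm$, and $t_a^\pm$ for $a,b\in[R]$, with source $s^+$. For each sign $\sigma$, join $s^\sigma$ to every $u_b^\sigma$. Join $t_a^\sigma$ to $u_b^{\sigma\Sigma_{ab}}$ whenever $\Sigma_{ab}\ne0$. Add a clique $Q$ on $\lceil4R\Delta/\alpha\rceil+1$ nodes. Join each $u_b^\pm$ and $t_a^\pm$ to the first few nodes of $Q$, so that its degree becomes $\Delta$. Degrees and list positions do not depend on $\Sigma$, and each query reveals at most one entry of $\Sigma$.

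\emph{The parameter $h$.}
Let $X$ be the sum of $x$ over the $4R$ nodes $u_b^\pm,t_a^\pm$. Each of them has between $98d$ and $\Delta$ neighbors in $Q$, and $x\le1/(|Q|-1)$ on $Q$. Summing $Mx=\alpha e_{s^+}$ over all nodes outside $Q$ gives
\[
98dX\le2\alpha+4R\Delta/(|Q|-1)\le3\alpha,
\]
so $X\le h_0/30$. The nodes $s^\pm$ contribute at most $(\alpha+X)/R\le(h_0+X)/4$ to $h$. The clique contributes at most $1/(|Q|-1)\le h_0/1600$. Thus $h\le h_0$.

\emph{The encoded row sums.}
Let $f_s$, $f_U\in\mathbb R^R$, and $f_T\in\mathbb R^R$ be the differences of $x$ between the $+$ and $-$ copies. The contributions of $Q$ cancel. With $\gamma=(1-\alpha)/\Delta$, equation~\eqref{eq:basic} gives
\[
f_T=\gamma\Sigma f_U,\qquad f_U=\gamma(f_s\one+\Sigma^\top f_T),\qquad Rf_s=\alpha+(1-\alpha)\one^\top f_U.
\]
The spectral norm of $\gamma\Sigma$ is at most $1/100$. So $f_U=\gamma f_s(I-\gamma^2\Sigma^\top\Sigma)^{-1}\one$, and $\one^\top f_U=\kappa\gamma Rf_s$ for some $\kappa\in[1,2]$. The last equation now gives $f_s\ge\alpha/R$, and hence $\gamma^2f_s\ge200\eps/\sqrt d$. Also,
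\[
f_T=\gamma^2f_s(I-\gamma^2\Sigma\Sigma^\top)^{-1}\Sigma\one.
\]
A correct output therefore gives an estimate $\hat f_T=\gamma^2f_s(\Sigma\one+\eta)$ with
\[
\|\eta\|_1\le2\cdot10^{-4}\sqrt R\,\|\Sigma\one\|_2+R\sqrt d/100.
\]

Let $\omega\in\{\pm1\}^R$ be the sign vector of $\hat f_T$. If the output is correct, then $\omega^\top\Sigma\one\ge\|\Sigma\one\|_1-2\|\eta\|_1$. In all cases, $\omega^\top\Sigma\one\ge-\|\Sigma\one\|_1$. The second and fourth moments of a sum of $d$ signs give $\E\|\Sigma\one\|_1\ge R\sqrt{d/3}$ and $\E\|\Sigma\one\|_2\le\sqrt{Rd}$. The algorithm succeeds with probability at least $2/3$ for each $\Sigma$, so
\[
\E[\omega^\top\Sigma\one]\ge\tfrac13R\sqrt{d/3}-0.0204R\sqrt d\ge R\sqrt d/6.
\]

\emph{Counting queries.}
Let $q$ be the expected number of queries, and let $Y_a$ be the sum of the revealed entries of row $a$. Each newly revealed entry is a fresh uniform sign, so $\E\|Y\|_2^2\le q$. Unrevealed entries have conditional mean zero. Thus $\E[\omega^\top\Sigma\one]=\E[\omega^\top Y]\le\sqrt{Rq}$. We conclude that
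\[
q\ge Rd/36=\Omega\big(\alpha/(\sqrt d\,\eps)\big)=\Omega\big(\sqrt{\alpha h_0}/\eps\big).\qedhere
\]
\end{proof}

\section{Local Clustering below the Volume}\label{sec:cluster}

This section uses the plain model. We run a PPR solver on a random sample of the edges. The sample must give consistent answers from both endpoints of an edge. We also pad every node, so that the solver explores only $O(k)$ nodes of $G$ in its support.

\subsection{Upper Bound}

Assume $\phi\le10^{-5}$, since otherwise $T=\{s\}$ already achieves the guarantee. Put
\[
\ell=\lceil30\ln n\rceil,\quad\kappa=\lceil\ell/\sqrt\phi\rceil,\quad p=10^5\kappa k/U,\quad\alpha=10^4\phi,\quad\eps=1/(100pU).
\]
Thus $1/\eps=\Theta(k\log n/\sqrt\phi)$. We assume $p\le1$. Otherwise $U=\tO(k/\sqrt\phi)$, and the volume bound is already as good.

\begin{theorem}\label{thm:cluster}
Let $\mathcal B$ be any algorithm for the SSPPR-D query in the plain model, with success probability at least $9/10$. Local clustering with $\psi=O(\sqrt{\phi\log U})$ reduces to one call of $\mathcal B$ with the parameters $\alpha,\eps$ above. The reduction uses $\tO(1)$ expected time per query of $\mathcal B$, and $\tO(k/\sqrt\phi)$ further expected time. Its output has $O(k)$ nodes.
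\end{theorem}

\begin{proof}
\emph{The sampled graph.}
Give each edge of $G$ an independent Poisson process of rate $p$ on $[0,1]$. Let $H$ be the multigraph with one copy of the edge for each of its points.

For each node $v$, split $[0,1]$ into $\lceil pd_v/\ell\rceil$ equal intervals, and give each interval $2\ell$ list positions. The points on edges of $v$ occupy the first positions of their interval, in time order. Append $\kappa$ unused positions. The length $\mu_v$ of this list is deterministic and satisfies
\[
\max\{\kappa,2pd_v\}\le\mu_v\le2pd_v+3\kappa.
\]
An interval receives at most $\ell$ points in expectation, so it overflows with probability at most $e^{-\ell/3}\le n^{-10}$. We abort if we meet an overflow.

Define a simple graph $H^+$ by subdividing each edge of $H$ with a new node, and attaching a new leaf at each unused position. Each $v\in V$ has degree $\mu_v$ in $H^+$.

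We generate $H^+$ lazily, one interval at a time. To reveal an interval $I$ of $v$, draw a Poisson number of proposals with mean $pd_v|I|$. Each proposal is a uniform edge $vu$ of $G$ together with a uniform time in $I$. Discard it if its time lies in an interval of $u$ that is already revealed. Otherwise, record it at both endpoints. The points of $I$ are these new points and those recorded earlier by neighbors. A Poisson process is independent on disjoint subsets of $E\times[0,1]$, so this simulation is exact. Each query takes $\tO(1)$ expected time.

\emph{The algorithm.}
For the rest of the proof, $x$ is the degree-normalized PPR vector of $s$ in $H^+$, while $d_v$ and $\vol$ refer to $G$. Run $\mathcal B$ on $H^+$ to obtain $\hat x$, and put $A=\{v:\hat x_v>2\eps\}$. If $\mathcal B$ succeeds, then $x>\eps$ on $A$ and $x\le3\eps$ outside $A$. So $A$ has volume at most $1/\eps$ in $H^+$; we abort if it does not.

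Read the lists of $A$. The solver of Spielman and Teng~\cite{ST14} solves a symmetric diagonally dominant system to inverse-polynomial accuracy in nearly linear time. Use it to approximate $x^A$, then shift the result down and clip it at zero. In $\tO(1/\eps)$ time, with probability at least $0.99$, this gives a vector $f$ with
\[
\max\{0,x^A-\eps\sqrt\phi\}\le f\le x^A.
\]
By~\eqref{eq:max}, $f\ge x-4\eps$.

Let $T_\tau=\{v\in V:f_v>\tau\}$ and $Z=\sum_{v\in V}pd_vf_v$. Return $T=T_\tau$, where $\tau\ge0$ has density $p\vol(T_\tau)/Z$. Equivalently, pick $v\in V$ in proportion to $d_vf_v$, and pick $\tau$ uniformly in $[0,f_v)$. Since $T\subseteq A$, we have $|T|\le1/(\eps\kappa)=O(k)$ and $\vol(T)\le1/(2p\eps)=50U$.

\emph{Good seeds.}
Fix $S$ as in Definition~\ref{def:cluster}. Put
\[
Y=\sum_{v\in V\setminus S}\mu_vx_v+3\kappa\sum_{v\in S}x_v,
\]
with $Y=0$ in case of overflow. Draw $s$ from $S$ in proportion to $d_s$. For fixed $H^+$, the identity $x_v=\pi(v,s)/\mu_s$ gives $\E_sx_v\le1/(2p\vol(S))$ for every $v$.

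A walk that ends in $V\setminus S$ must leave $S$ along a subdivided edge of $\partial_HS$. The expected number of steps from $v$ along any one edge is at most $x_v/\alpha$, and $\E|\partial_HS|=p|\partial S|$. Hence
\[
\E Y\le\frac\phi{2\alpha}+\frac{3\kappa k}{pU}\le10^{-4}.
\]
By Markov's inequality, seeds carrying $9/10$ of $\vol(S)$ have $\E_HY\le10^{-3}$. Fix such a seed. With probability at least $0.9$ we have $Y\le0.01$, and we assume this from now on.

The new nodes of $H^+$ are adjacent only to $V$, so by~\eqref{eq:basic} their total PPR mass is at most that of $V$. Thus $\sum_{v\in V}\mu_vx_v\ge1/2$, and
\[
Z\ge\sum_{v\in S}pd_v(x_v-4\eps)\ge\frac{1/2-Y}2-0.04\ge0.2.
\]
Taking the expectation over $\tau$,
\[
\E\frac{\vol(T\setminus S)}{\vol(T)}=\frac1Z\sum_{v\in V\setminus S}pd_vf_v\le\frac Y{2Z}\le\frac1{40}.
\]
So $\vol(T\cap S)\ge\vol(T)/2$ except with probability $0.05$.

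\emph{Conductance.}
For each $T'\subseteq V$, the count $|\partial_HT'|$ is Poisson with mean $p|\partial T'|$. If this mean is at least $24|T'|\ln n$, the count falls below half of it with probability at most $n^{-3|T'|}$. By a union bound, except with probability $2/n^2$,
\[
p|\partial T'|\le2|\partial_HT'|+24|T'|\ln n\qquad\text{for all }T'\subseteq V.
\]
Integrating over the level sets gives
\[
\E\Phi(T)\le\frac1Z\Big(2\sum_{e\in H}|\nabla_ef|+24\ln n\sum_{v\in V}f_v\Big).
\]
The second term in parentheses is at most $24\ln n/\kappa\le\sqrt\phi$.

For the first term, the sum of $\overline{x^A}_e+\eps$ over the edges of $H^+$ touching $A$ is at most $2$. The Cauchy--Schwarz inequality and Lemma~\ref{lem:energy} then give
\[
\sum_{e\in H}|\nabla_ef|\le\sum_{e\in H^+}|\nabla_ex^A|+\sqrt\phi\le2\sqrt{\alpha\ln(1+1/\eps)}+\sqrt\phi.
\]
Since $1/\eps\le100U$, we get $\E\Phi(T)=O(\sqrt{\phi\log U})$. Markov's inequality gives the same bound on $\Phi(T)$ with probability at least $0.9$.

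The failure probabilities sum to at most $0.36+3/n^2$. This is below $1/2$, because $p\le1$ forces $n^2\ge U/2\ge10^4$.
\end{proof}

Substituting the solvers of~\cite{ACL}, \cite{CWY}, and~\cite{LXYZ} for $\mathcal B$ gives the following.

\begin{corollary}
For $p\le1$, local clustering with $\psi=O(\sqrt{\phi\log U})$ can be solved with $\tO(k/\sqrt\phi)$ queries, and in $\tO(k/\phi)$ time. In the cost model of~\cite{LXYZ}, it can be solved with $(k/\sqrt\phi)^{1+o(1)}\operatorname{polylog}n$ expected work.
\end{corollary}

\subsection{Lower Bound}

\begin{theorem}\label{thm:clusterlower}
There is an absolute constant $\psi_0>0$ with the following property. Let $0<\psi\le\psi_0$, let $d$ be a positive multiple of $3$, and let $k\ge16$ be a multiple of $2d$. For clusters with $2k$ nodes and volume $U=\Theta(kd)$, any algorithm achieving conductance $\psi$ makes $\Omega(\min\{U,k/\psi\})$ expected queries. This holds even when the cluster has conductance zero.
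\end{theorem}

\begin{proof}
Take a $3$-regular expander on $3k/d$ nodes~\cite{HLW}. Replace each node by $d/3$ nodes and each edge by a complete bipartite graph. This adds only zero eigenvalues to the walk matrix. The resulting $d$-regular \emph{core} on $k$ nodes therefore has conductance at least an absolute constant $c_0\le1$.

Put $\psi_0=c_0/24$ and $j=\lceil24\psi d\rceil\le d$. Join the core to $k$ \emph{satellites} by a $j$-regular bipartite graph. Let $S$ be this component, and add another component of much larger volume. Order the list of each core node independently and uniformly at random.

The output $T$ consists of seen nodes, so it lies in $S$. Suppose it has $a$ core nodes and $b$ satellites. Then
\[
|\partial T|\ge c_0d\min\{a,k-a\}+j|a-b|,\qquad\vol(T)\le3da+j|a-b|.
\]
If $T$ is nonempty and $\Phi(T)\le\psi$, it follows that
\[
c_0d\min\{a,k-a\}+j|a-b|/2\le3\psi da.
\]
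This forces $a>0$, then $a\ge8k/9$, and also $|a-b|\le k/4$. Hence $b\ge k/2$.

Apart from the seed, satellites are found only in the lists of core nodes. While fewer than $d/2$ positions of such a list have been read, a new position holds a satellite with probability at most $2j/d$. Once $d/2$ positions have been read, we reveal all $j$ of its satellites, which is another $2j/d$ per query. An algorithm making $q$ expected queries thus sees at most $1+4qj/d$ satellites in expectation.

For a seed drawn from $S$ in proportion to degree, the algorithm succeeds with probability at least $1/4$. So $1+4qj/d\ge k/8$, which gives $q=\Omega(kd/j)=\Omega(\min\{kd,k/\psi\})$.
\end{proof}

\appendix
\section{Deferred Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:energy}]
The vector $\varphi=\ln(1+f/\tau)$ is nonnegative and supported on $A$, and $f\le1$. Hence
\[
\alpha\ln(1+1/\tau)\ge\alpha\varphi_t=\varphi^\top Mf\ge(1-\alpha)\sum_e\nabla_e\varphi\,\nabla_ef\ge\frac12\sum_e\frac{(\nabla_ef)^2}{\bar f_e+\tau}.\qedhere
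\]
\end{proof}

The next two proofs use the function $\Psi(z)=(z+1/n)\ln(1+nz)-z$ for $z\ge0$. It is increasing and convex, with $\Psi(0)=0$, $\Psi'(z)=\ln(1+nz)$, and
\begin{equation}\label{eq:convex}
\Psi''(z)=\frac1{z+1/n}\ge\frac w2\qquad\text{for }0\le z\le1/w\text{ and }w\le n.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:weighted}]
Write $g=g_t$ and $B(a,b)=\Psi(a)-\Psi(b)-\Psi'(b)(a-b)$. Since $g(v)\le1/d_v$, inequality~\eqref{eq:convex} gives
\[
B(g(v),g(u))\ge\tfrac14w_{uv}(g(v)-g(u))^2,\qquad B(0,g(u))\ge\tfrac14d_ug(u)^2.
\]
The definition of $M$ gives the identity
\[
(1-\alpha)\sum_{v\sim u}B(g(v),g(u))+\alpha d_uB(0,g(u))=\Psi'(g(u))(Mg)_u-(M\Psi(g))_u.
\]
Multiply it by $x_u$ and sum over $u$. By~\eqref{eq:basic} and the symmetry of $M$, the right side becomes
\[
\alpha x_t\Psi'(g(t))-\alpha\Psi(g(s))\le\alpha x_t\ln(1+n).
\]
Therefore
\[
\sum_ux_u\Big[(1-\alpha)\sum_{v\sim u}w_{uv}(g(v)-g(u))^2+\alpha d_u^2g(u)^2\Big]\le4\alpha x_t\ln(1+n).
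\]
The lemma follows from $(\one_{u=t}-d_ug(u))^2\le\one_{u=t}+d_u^2g(u)^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:heat}]
The matrix $W$ is substochastic and $W^iD_A^{-1}$ is symmetric. So $q_i(v)=W^i(t,v)/d_v\in[0,1/d_v]$ for $v\in A$. For every $u\in V$,
\[
q_{i+1}(u)\le\frac1{d_u}\sum_{v\sim u}\frac{q_i(u)+q_i(v)}2.
\]
Put $P_i=\sum_ud_u\Psi(q_i(u))\ge0$. Monotonicity, Jensen's inequality, and~\eqref{eq:convex} give
\[
P_{i+1}\le\sum_{uv\in E}2\Psi\Big(\frac{q_i(u)+q_i(v)}2\Big)\le P_i-\frac18\sum_ew_e(\nabla_eq_i)^2.
\]
Sum over $i$, and use $P_0=d_t\Psi(1/d_t)\le\Psi'(1/d_t)\le\ln(1+n)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:visits}]
Write $g=g_t$. A node with $g(u)\le8\nu_u/d_u^2$ contributes at most $(d_ug(u))^2d_u/\nu_u\le8d_ug(u)$. These nodes contribute at most $8$ in total.

Now let $g(u)>8\nu_u/d_u^2$, and let $\Gamma$ be the set of neighbors $v$ with $g(v)\ge g(u)/2$. If $|\Gamma|\ge d_u/2$, the Cauchy--Schwarz inequality gives
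\[
1\ge\sum_{v\in\Gamma}d_vg(v)\ge\frac{g(u)}2\cdot\frac{|\Gamma|^2}{\sum_{v\in\Gamma}1/d_v}\ge\frac{g(u)d_u^2}{8\nu_u}>1,
\]
a contradiction. So more than $d_u/2$ neighbors have $g(v)<g(u)/2$.

Apply Lemma~\ref{lem:energy} with $A=V$ and $\tau=1/n^2\le g(u)$. Each edge from $u$ to such a neighbor contributes at least $g(u)/8$ to the sum there, and it is counted only at its higher endpoint. Hence these nodes satisfy $\sum_ud_ug(u)/\alpha\le32\ln(1+n^2)$. The sum of the squares of these nonnegative terms is then $O(\log^2n)$.
\end{proof}

\end{document}
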